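\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ltr}{\ell^{\mathrm{tr}}}

\title{A short proof of strong duality for specific entropic\\ Martingale Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The specific entropy of a continuous martingale depends on the time derivative of its quadratic variation, which is hard to follow along a weakly convergent sequence of laws. This is the main difficulty in the existence and strong duality theorem of Buet-Golfouse, Despr\'es, Ren and Zhang for specific entropic martingale optimal transport (SEMOT).

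We give a short, self-contained proof of that theorem. Together with the path, we record the instantaneous covariance at one independent uniform time. The cost and the martingale constraint are linear in the resulting law, so lower semicontinuity follows from the Portmanteau theorem and Jensen's inequality. Dualizing both marginals at once then removes the need for measurable selection.
\end{abstract}

{\small\noindent\textbf{Keywords---} Specific entropy, Martingale optimal transport, Occupation measures, Duality.}

\section{Introduction}

Kantorovich duality expresses the least cost of transporting a probability measure $\mu_0$ to another one, $\mu_1$, as a supremum over potentials. In continuous-time martingale optimal transport, mass moves along a continuous martingale $X$ with $X_0\sim\mu_0$ and $X_1\sim\mu_1$, and one minimizes
\[
\E\left[\int_0^1 \ell(t,X_t,\Sigma_t)\,dt+\xi(X)\right],
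\qquad \Sigma_t=\frac{d\langle X\rangle_t}{dt}.
\]
Buet-Golfouse, Despr\'es, Ren and Zhang \cite{BDRZ} obtain a running cost $\ell=\ltr$ as a scaling limit of relative entropies between Poisson approximations, and call the corresponding problem SEMOT. Their central result on this problem \cite[Theorem 3.3]{BDRZ} is that a minimizer exists and that there is no duality gap. Our objective is a simpler proof of this theorem. The limit theorems of \cite{BDRZ}, which motivate the cost, are independent of it and are not discussed here.

The proof in \cite[Section 5.4 and Appendix A]{BDRZ} follows Tan and Touzi \cite{TT} and works with the joint law of the two processes $X$ and $\langle X\rangle$. It proves that each of them is tight, shows that absolute continuity of the second survives in the limit, and identifies the limit by a theorem of Meyer and Zheng. Lower semicontinuity of the cost is obtained by smoothing in time, with two cutoffs and a modulus of continuity for $\ltr$. Convexity of the value and a measurable selection lemma are then imported from \cite{TT}.

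Several other arguments are available for related costs. The method of \cite{TT}, which goes back to Mikami and Thieullen \cite{MT}, was extended to jump processes in \cite{LN}. Guo and Loeper \cite{GL} avoid measurable selection by applying Fenchel--Rockafellar duality to measures on stopped paths. They use functional It\^o calculus and assume growth of order $p>1$, which $\ltr$ does not have. Backhoff-Veraguas and Pammer \cite[Section 8]{BP} prove a compactness theorem for the cost and then invoke the duality theory of weak transport. Hou and Liu \cite[Proposition 2.8 and Remark 2.9]{HL} cover finite-valued superlinear costs that are only measurable in time. They combine an argument of \cite{BP} with Balder's lower semicontinuity theorem for integral functionals and the selection lemma.

The contribution of this note is a proof that needs much less. It rests on three observations. First, the process $\langle X\rangle$ can be replaced by the single matrix $\Sigma_U$, where $U$ is an independent uniform time. The cost is the integral of a lower semicontinuous function against the law of $(U,X,\Sigma_U)$, and the martingale property is a linear constraint on this law. We never take a limit of quadratic variations, so their tightness and absolute continuity need no proof, and no semicontinuity theorem for integral functionals is used. Convexity is immediate as well. Second, when the value is dualized in both marginals, it suffices to evaluate its affine minorants at Dirac initial laws; this replaces measurable selection. Third, one variational formula gives all the required properties of $\ltr$.

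The underlying ideas have precedents. Linearizing by occupation measures \cite{BB,KS}, and returning from relaxed to ordinary controls by convexity \cite{ENJ,HauLep}, are classical in stochastic control. Here the occupation measure retains the whole path, much as the measures in \cite{GL} retain its past. The two-potential form of the dual is familiar from classical and weak transport; see \cite{GRST,ABC} and \cite[Section 3]{BP}. As in \cite{BDRZ}, tightness of $X$ comes from Aldous' criterion and duality from the Fenchel--Moreau theorem.

Section~\ref{sec:prelim} fixes the notation and recalls the classical facts that we use. Section~\ref{sec:main} states the duality theorem and the two propositions behind it. Section~\ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
We write $\mathbb S^d_+$ and $\mathbb S^d_{++}$ for the symmetric positive semidefinite and positive definite $d\times d$ matrices. For a Polish space $Z$, the set $\mathcal M_1(Z)$ of Borel probability measures carries the weak topology, and $\mu(f):=\int f\,d\mu$. The space $\overline{\mathcal M}(\R^d)$ of finite signed measures carries the topology generated by the maps $\mu\mapsto\mu(f)$, $f\in C_b(\R^d)$; these maps are then its only continuous linear forms. By convention, $\inf\emptyset=+\infty$.

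Let $\Omega=C([0,1];\R^d)$, with the uniform topology, canonical process $X$ and canonical filtration $(\F_t)$. Let $\mathcal P$ be the set of $\P\in\mathcal M_1(\Omega)$ under which $X-X_0$ is a local martingale and $\langle X\rangle_t=\int_0^t\Sigma^\P_s\,ds$ for a progressive $\mathbb S^d_+$-valued process $\Sigma^\P$. The subset $\mathcal P(\mu_0)$ is defined by $X_0\sim\mu_0$, and $\mathcal P(\mu_0,\mu_1)$ by the further condition $X_1\sim\mu_1$.

\medskip
Besides basic It\^o calculus and weak convergence, we use two classical theorems.
\begin{enumerate}
\item[(A)] \emph{Aldous' criterion} \cite{Aldous}. A sequence $(\P_n)$ in $\mathcal M_1(\Omega)$ is tight if the laws of $X_t$ under $\P_n$ are tight for each $t$, and
\[
\lim_{\delta\downarrow0}\ \sup_{n,\tau}\ \E^{\P_n}\big|X_{(\tau+\delta)\wedge1}-X_\tau\big|^2=0,
\]
where $\tau$ ranges over the stopping times bounded by $1$. (The criterion is usually stated on Skorokhod space, of which $\Omega$ is a closed topological subspace.)
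\item[(B)] \emph{The Fenchel--Moreau theorem} \cite[Chapter I, Proposition 3.1]{ET}. A convex lower semicontinuous function from a Hausdorff locally convex space to $(-\infty,+\infty]$ is the pointwise supremum of its continuous affine minorants.
\end{enumerate}

We also recall the martingale problem of Stroock and Varadhan \cite{SV}, in a form with countably many conditions. For each integer $k\ge1$, fix $\chi_k\in C_c^\infty(\R^d)$ equal to $1$ on $\{|x|\le k+1\}$. Call $(f,r,g)$ a \emph{test triple} if
\begin{itemize}
\item $f$ is one of the functions $\chi_k(x)x_i$ or $\chi_k(x)x_ix_j$;
\item $r\in[0,1)$ is rational;
\item $g$ is a finite, possibly empty, product of functions $\arctan X^i_s$ with $s\le r$ rational.
\end{itemize}
There are countably many test triples. For fixed $r$, the functions $g$ belong to $C_b(\Omega)$, are stable under products, and generate $\F_r$.

\begin{lemma}\label{lem:mp}
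Let $\P\in\mathcal M_1(\Omega)$, and let $\Sigma$ be a progressive $\mathbb S^d_+$-valued process with $\E^\P\int_0^1\tr\Sigma_t\,dt<\infty$. Set
\[
M^f_t:=f(X_t)-f(X_0)-\frac12\int_0^t\tr\big(\Sigma_sD^2f(X_s)\big)\,ds .
\]
Then $\P\in\mathcal P$ with $\Sigma^\P=\Sigma$, $dt\otimes\P$-a.e., if and only if
\begin{equation}\label{eq:mp}
\E^\P\big[g\,(M^f_1-M^f_r)\big]=0\qquad\text{for every test triple }(f,r,g).
\end{equation}
In that case these processes $M^f$ are martingales.
\end{lemma}

\begin{proof}
Note that $\sup_t|M^f_t|$ is integrable. If $\P\in\mathcal P$ and $\Sigma^\P=\Sigma$, It\^o's formula therefore shows that $M^f$ is a martingale, and \eqref{eq:mp} follows.

Conversely, \eqref{eq:mp} and the monotone class theorem give $M^f_r=\E^\P[M^f_1\,|\,\F_r]$ for rational $r$, and then for all $r$ by dominated convergence. Stop the martingales associated with $\chi_kx_i$ and $\chi_kx_ix_j$ at the first time that $|X|\ge k$. This shows that $X^i-X^i_0$ and $X^iX^j-X^i_0X^j_0-\int_0^\cdot\Sigma^{ij}_s\,ds$ are local martingales. Hence $\langle X\rangle=\int_0^\cdot\Sigma_s\,ds$.
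\end{proof}

\section{Main Results}\label{sec:main}

We first state the duality theorem, and then the linear representation of the cost on which its proof is based.

\subsection{SEMOT strong duality}

The data are a reference intensity $\lambda_2:[0,1)\times\R^d\to(0,\infty)$, a reference mark covariance $\bar\Sigma_2:[0,1)\times\R^d\to\mathbb S^d_{++}$, and a path cost $\xi:\Omega\to\R$.

\begin{assumption}\label{ass}
The maps $\lambda_2$ and $\bar\Sigma_2$ are continuous, and $\lambda_2\le\overline b$ and $\bar\Sigma_2\preceq MI_d$ for some constants $\overline b,M>0$. The function $\xi$ is lower semicontinuous and bounded below.
\end{assumption}

For $a\in\mathbb S^d_+$, put $\lambda_1:=\frac1d\tr(\bar\Sigma_2^{-1}a)$, where we omit the argument $(t,x)$ of the reference coefficients. The trace-normalized cost of \cite{BDRZ} is
\[
\ltr(t,x,a):=
\begin{cases}
\lambda_1\log\dfrac{\lambda_1}{\lambda_2}-\lambda_1+\lambda_2
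-\dfrac{\lambda_1}{2}\log\det\big(\bar\Sigma_2^{-1}a/\lambda_1\big), & a\in\mathbb S^d_{++},\\[6pt]
\lambda_2, & a=0,\\[2pt]
+\infty, & \text{otherwise}.
\end{cases}
\]
Set
\[
J(\P):=\E^\P\left[\int_0^1\ltr(t,X_t,\Sigma^\P_t)\,dt+\xi(X)\right],\qquad\P\in\mathcal P,
\]
and $J:=+\infty$ on $\mathcal M_1(\Omega)\setminus\mathcal P$. The primal and dual values are
\[
V(\mu_0,\mu_1):=\inf_{\P\in\mathcal P(\mu_0,\mu_1)}J(\P),
\qquad
\mathcal V(\mu_0,\mu_1):=\sup_{\phi_1\in C_b(\R^d)}\big\{\mu_0(\phi_0)-\mu_1(\phi_1)\big\},
\]
where
\[
\phi_0(x):=\inf_{\P\in\mathcal P(\delta_x)}\big\{J(\P)+\E^\P[\phi_1(X_1)]\big\}.
\]
We shall see that $\phi_0$ is lower semicontinuous and bounded below, so that $\mu_0(\phi_0)$ is well defined.

\begin{theorem}[Strong duality]\label{thm:duality}
Under Assumption~\ref{ass}, for all $\mu_0,\mu_1\in\mathcal M_1(\R^d)$,
\[
V(\mu_0,\mu_1)=\mathcal V(\mu_0,\mu_1).
\]
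If this value is finite, the primal problem has a minimizer.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.3]{BDRZ}, which assumes in addition that $\lambda_2$ is bounded away from zero, that $\xi$ is bounded and continuous, and that $V(\mu_0,\mu_1)<\infty$.
\end{remark}

\subsection{Sampling the covariance at a uniform time}

Consider the Polish space $Z:=[0,1)\times\Omega\times\mathbb S^d_+$, with coordinates $(t,\omega,a)$. On $Z$, define the cost
\[
L(t,\omega,a):=\ltr(t,\omega_t,a)+\xi(\omega)
\]
and, for each test triple, the function
\[
F_{f,r,g}(t,\omega,a):=g(\omega)\Big(f(\omega_1)-f(\omega_r)-\tfrac12\mathbf 1_{\{t>r\}}\tr\big(aD^2f(\omega_t)\big)\Big).
\]

\begin{definition}
A measure $Q\in\mathcal M_1(Z)$ is a \emph{lift} of $\P\in\mathcal M_1(\Omega)$ if its $(t,\omega)$-marginal is $dt\otimes\P$, if $Q(\tr a)<\infty$, and if $Q(F_{f,r,g})=0$ for every test triple.
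\end{definition}

The model for this definition is the law of $(U,X,\Sigma^\P_U)$, with $U$ uniform and independent of $X$. In a general lift, however, $a$ need not be a function of $(t,\omega)$, and it may depend on the future of the path. This freedom lets us pass to weak limits, and by the next result it does not lower the cost.

\begin{proposition}[Linearization]\label{prop:lin}
Under Assumption~\ref{ass}, for every $\P\in\mathcal M_1(\Omega)$,
\[
J(\P)=\inf\{Q(L):\ Q\text{ is a lift of }\P\},
\]
and the infimum is attained when it is finite. In particular, $J$ is convex.
\end{proposition}

\begin{proposition}[Compactness]\label{prop:comp}
Under Assumption~\ref{ass}, let $(\P_n)$ be a sequence in $\mathcal P$ whose initial laws are tight, and suppose that $c:=\liminf_nJ(\P_n)<\infty$. Then a subsequence converges weakly to some $\P\in\mathcal P$ with $J(\P)\le c$.
\end{proposition}

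\section{Proofs of Main Results}\label{sec:proofs}

Assumption~\ref{ass} is in force throughout. Adding a constant to $\xi$ adds the same constant to $L$, $J$, $\phi_0$, $V$ and $\mathcal V$, so we may assume that $\xi\ge0$.

\subsection{Proof of Proposition~\ref{prop:lin}}

\begin{lemma}\label{lem:cost}
The function $\ltr$ is nonnegative, jointly lower semicontinuous, and convex in $a$. For every $\varepsilon>0$, there is a constant $C_\varepsilon>0$ such that
\begin{equation}\label{eq:coercive}
\tr a\le\varepsilon\,\ltr(t,x,a)+C_\varepsilon\qquad\text{for all }(t,x,a).
\end{equation}
\end{lemma}

\begin{proof}
Put $S:=\bar\Sigma_2^{-1/2}a\,\bar\Sigma_2^{-1/2}$, so that $\tr S=d\lambda_1$. We claim that
\begin{equation}\label{eq:sup}
\ltr(t,x,a)=\sup_{\theta\in\R}\big\{\theta\lambda_1-\lambda_2(e^\theta-1)\big\}
+\frac12\sup_{G\in\mathbb S^d_{++}}\big\{\lambda_1\log\det G+\tr\big((I_d-G)S\big)\big\}.
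\end{equation}
Both expressions in braces are concave, in $\theta$ and in $G$ respectively. If $a\in\mathbb S^d_{++}$, their critical points are $\theta=\log(\lambda_1/\lambda_2)$ and $G=\lambda_1S^{-1}$, and substitution gives \eqref{eq:sup}. If $a=0$, the two suprema are $\lambda_2$ and $0$. Otherwise $\lambda_1>0$ and $Sv=0$ for a unit vector $v$. At $G=I_d+kvv^\top$ the second expression then equals $\lambda_1\log(1+k)$, which tends to $+\infty$ with $k$. This proves \eqref{eq:sup}.

Thus $\ltr$ is a supremum of jointly continuous functions that are affine in $a$, which gives lower semicontinuity and convexity. Since $\lambda_1\ge\tr a/(dM)$, taking $G=I_d$ and $\theta\ge0$ yields
\[
\ltr(t,x,a)\ge\frac{\theta}{dM}\tr a-\overline b\,(e^\theta-1).
\]
The choice $\theta=0$ gives $\ltr\ge0$, and the choice $\theta=dM/\varepsilon$ gives \eqref{eq:coercive}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
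For $\P$, $\Sigma$ and $M^f$ as in Lemma~\ref{lem:mp}, the definition of $F_{f,r,g}$ gives
\begin{equation}\label{eq:FM}
\E^\P\int_0^1F_{f,r,g}(t,X,\Sigma_t)\,dt=\E^\P\big[g\,(M^f_1-M^f_r)\big].
\end{equation}
Suppose that $J(\P)<\infty$, and let $Q$ be the image of $dt\otimes\P$ under $(t,\omega)\mapsto(t,\omega,\Sigma^\P_t(\omega))$. Then $Q(L)=J(\P)$, and $Q(\tr a)<\infty$ by \eqref{eq:coercive}. By \eqref{eq:FM} and Lemma~\ref{lem:mp}, $Q$ is a lift of $\P$.

Conversely, let $Q$ be any lift of some $\P\in\mathcal M_1(\Omega)$. Let $\kappa(t,\omega;da)$ be a regular conditional law of $a$ under $Q$, given the progressive $\sigma$-field in the variables $(t,\omega)$. Define
\[
\Sigma_t(\omega):=\int a\,\kappa(t,\omega;da),
\]
with the value $0$ at $t=1$ and on the progressive null set where the integral does not exist. The process $\Sigma$ is progressive and $\mathbb S^d_+$-valued, and $\E^\P\int_0^1\tr\Sigma_t\,dt=Q(\tr a)<\infty$.

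The function $F_{f,r,g}$ is affine in $a$, and the coefficient of $a$, namely $-\frac12g(\omega)\mathbf 1_{\{t>r\}}D^2f(\omega_t)$, is bounded and progressive. We may therefore replace $a$ by its conditional expectation $\Sigma_t(\omega)$ in the identity $Q(F_{f,r,g})=0$. By \eqref{eq:FM} and Lemma~\ref{lem:mp}, it follows that $\P\in\mathcal P$ and $\Sigma^\P=\Sigma$. Since $(t,\omega)\mapsto(t,\omega_t)$ is also progressive, Jensen's inequality gives
\[
Q(L)=\E^\P\left[\int_0^1\!\!\int\ltr(t,X_t,a)\,\kappa(t,X;da)\,dt+\xi(X)\right]\ge J(\P).
\]

Finally, a convex combination of lifts of two laws is a lift of the same combination of those laws. As $Q\mapsto Q(L)$ is affine, $J$ is convex.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comp}}

\begin{proof}
After passing to a subsequence, $J(\P_n)\to c$ and $K:=\sup_nJ(\P_n)<\infty$. Choose lifts $Q_n$ of $\P_n$ with $Q_n(L)=J(\P_n)$.

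\medskip\noindent\emph{Step 1: tightness.}
By \eqref{eq:coercive}, $X-X_0$ is a square-integrable martingale under $\P_n$. For every stopping time $\tau\le1$ and all $\delta,\varepsilon>0$, the same inequality gives
\[
\E^{\P_n}\big|X_{(\tau+\delta)\wedge1}-X_\tau\big|^2
=\E^{\P_n}\int_\tau^{(\tau+\delta)\wedge1}\tr\Sigma^{\P_n}_t\,dt
\le\varepsilon K+C_\varepsilon\delta .
\]
With $\tau=0$, this bounds $X_t-X_0$ in $L^2$, so the laws of $X_t$ are tight for each $t$. Letting $\delta\downarrow0$ and then $\varepsilon\downarrow0$, we see from (A) that $(\P_n)$ is tight. Moreover, $Q_n(\tr a)\le K+C_1$, and the sets $\{\tr a\le R\}$ are compact in $\mathbb S^d_+$. All three marginals of $(Q_n)$ are therefore tight. Along a subsequence, $\P_n\Rightarrow\P$ and $Q_n\Rightarrow Q$, and the $(t,\omega)$-marginal of $Q$ is $dt\otimes\P$.

\medskip\noindent\emph{Step 2: passage to the limit.}
Since $L$ is nonnegative and lower semicontinuous, the Portmanteau theorem gives $Q(L)\le c$. In particular, $Q(\tr a)<\infty$.

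Fix $F=F_{f,r,g}$. It is continuous at every point outside the $Q$-null set $\{t=r\}$, so its law under $Q_n$ converges to its law under $Q$. On $\{\tr a>2C_\varepsilon\}$, inequality \eqref{eq:coercive} implies $\tr a\le2\varepsilon L$, whence
\[
\sup_nQ_n\big(\mathbf 1_{\{\tr a>2C_\varepsilon\}}\tr a\big)\le2\varepsilon K .
\]
As $|F|$ is at most a constant times $1+\tr a$, it is uniformly integrable under $(Q_n)$. Hence $Q(F)=\lim_nQ_n(F)=0$, and $Q$ is a lift of $\P$. Proposition~\ref{prop:lin} now gives $J(\P)\le Q(L)\le c$, and in particular $\P\in\mathcal P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:duality}}

\begin{proof}
\emph{Step 1: attainment, semicontinuity and convexity.}
Let $(\mu_0^n,\mu_1^n)\to(\mu_0,\mu_1)$ in $\mathcal M_1(\R^d)^2$, with $V(\mu_0^n,\mu_1^n)\le c<\infty$. Choose $\P_n\in\mathcal P(\mu_0^n,\mu_1^n)$ with $J(\P_n)\le c+1/n$. Proposition~\ref{prop:comp} provides a limit point $\P\in\mathcal P$ with $J(\P)\le c$, and $\P\in\mathcal P(\mu_0,\mu_1)$ because $X_0$ and $X_1$ are continuous on $\Omega$. Thus $V$ is lower semicontinuous on the metrizable space $\mathcal M_1(\R^d)^2$. If $V(\mu_0,\mu_1)<\infty$, a constant sequence of marginals and $c=V(\mu_0,\mu_1)$ yield a minimizer.

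Apply the same argument with $\xi+\phi_1(X_1)$ in place of $\xi$, initial laws $\delta_{x_n}\to\delta_x$, and no terminal constraint. It shows that $\phi_0$ is lower semicontinuous. Clearly $\phi_0\ge-\|\phi_1\|_\infty$. Finally, $V$ is convex, because $J$ is convex and the marginals depend linearly on $\P$.

\medskip\noindent\emph{Step 2: $V\le\mathcal V$.}
The set $\mathcal M_1(\R^d)$ is closed and convex in $\overline{\mathcal M}(\R^d)$, being defined by $\mu(1)=1$ and $\mu(h)\ge0$ for all nonnegative $h\in C_b(\R^d)$. Extended by $+\infty$, the function $V$ is therefore convex and lower semicontinuous on $\overline{\mathcal M}(\R^d)^2$. By (B), it is the supremum of its minorants of the form
\[
m(\nu_0,\nu_1)=\alpha+\nu_0(\psi)-\nu_1(\phi_1),
\qquad\alpha\in\R,\quad\psi,\phi_1\in C_b(\R^d).
\]
Fix such a minorant. Evaluating it at the initial and terminal laws of any $\P\in\mathcal P(\delta_x)$, we obtain
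\[
\alpha+\psi(x)\le J(\P)+\E^\P[\phi_1(X_1)].
\]
Hence $\alpha+\psi\le\phi_0$ on $\R^d$, and
\[
m(\mu_0,\mu_1)\le\mu_0(\phi_0)-\mu_1(\phi_1)\le\mathcal V(\mu_0,\mu_1).
\]
Taking the supremum over $m$ gives $V(\mu_0,\mu_1)\le\mathcal V(\mu_0,\mu_1)$.

\medskip\noindent\emph{Step 3: $\mathcal V\le V$.}
We may assume that $V(\mu_0,\mu_1)<\infty$. Let $\P\in\mathcal P(\mu_0,\mu_1)$ satisfy $J(\P)<\infty$, fix a version $\Sigma$ of $\Sigma^\P$, and let $\P_x$ be a regular conditional law of $X$ given $X_0=x$. By \eqref{eq:coercive} and Lemma~\ref{lem:mp}, the variable $\int_0^1\tr\Sigma_t\,dt$ is $\P$-integrable and the processes $M^f$ are $\P$-martingales. Since $g$ and $X_0$ are $\F_r$-measurable,
\[
\E^\P\big[g\,(M^f_1-M^f_r)\,\big|\,X_0\big]=0
\]
for each of the countably many test triples. For $\mu_0$-a.e.\ $x$, Lemma~\ref{lem:mp} therefore applies to $\P_x$ and $\Sigma$, and shows that $\P_x\in\mathcal P(\delta_x)$ with $\Sigma^{\P_x}=\Sigma$. For such $x$ and every $\phi_1\in C_b(\R^d)$,
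\[
\phi_0(x)\le\E^{\P_x}\left[\int_0^1\ltr(t,X_t,\Sigma_t)\,dt+\xi(X)+\phi_1(X_1)\right].
\]
Integrating against $\mu_0$ gives $\mu_0(\phi_0)-\mu_1(\phi_1)\le J(\P)$. We conclude by taking the supremum over $\phi_1$ and the infimum over $\P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDRZ}
F.~Buet-Golfouse, A.~Despr\'es, Z.~Ren and X.~Zhang.
Generalized specific entropy on Wiener space with application to Martingale Optimal Transport.
arXiv:2605.22445, 2026.

\bibitem{TT}
X.~Tan and N.~Touzi.
Optimal transportation under controlled stochastic dynamics.
\emph{Ann. Probab.}, 41:3201--3240, 2013.

\bibitem{MT}
T.~Mikami and M.~Thieullen.
Duality theorem for the stochastic optimal control problem.
\emph{Stochastic Process. Appl.}, 116:1815--1835, 2006.

\bibitem{LN}
C.~Liu and A.~Neufeld.
Compactness criterion for semimartingale laws and semimartingale optimal transport.
\emph{Trans. Amer. Math. Soc.}, 372:187--231, 2019.

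\bibitem{GL}
I.~Guo and G.~Loeper.
Path dependent optimal transport and model calibration on exotic derivatives.
\emph{Ann. Appl. Probab.}, 31:1232--1263, 2021.

\bibitem{BP}
J.~Backhoff-Veraguas and G.~Pammer.
Applications of weak transport theory.
\emph{Bernoulli}, 28:370--394, 2022. arXiv:2003.05338.

\bibitem{HL}
B.~Hou and Z.~Liu.
Semimartingale optimal transport with jumps: a general framework and equivalent formulations.
arXiv:2606.27078, 2026.

\bibitem{BB}
A.~G. Bhatt and V.~S. Borkar.
Occupation measures for controlled Markov processes: characterization and optimality.
\emph{Ann. Probab.}, 24:1531--1562, 1996.

\bibitem{KS}
T.~G. Kurtz and R.~H. Stockbridge.
Existence of Markov controls and characterization of optimal Markov controls.
\emph{SIAM J. Control Optim.}, 36:609--653, 1998.

\bibitem{ENJ}
N.~El~Karoui, D.~H. Nguyen and M.~Jeanblanc-Picqu\'e.
Compactification methods in the control of degenerate diffusions: existence of an optimal control.
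\emph{Stochastics}, 20:169--219, 1987.

\bibitem{HauLep}
U.~G. Haussmann and J.-P. Lepeltier.
On the existence of optimal controls.
\emph{SIAM J. Control Optim.}, 28:851--902, 1990.

\bibitem{GRST}
N.~Gozlan, C.~Roberto, P.-M. Samson and P.~Tetali.
Kantorovich duality for general transport costs and applications.
\emph{J. Funct. Anal.}, 273:3327--3405, 2017.

\bibitem{ABC}
J.-J. Alibert, G.~Bouchitt\'e and T.~Champion.
A new class of costs for optimal transport planning.
\emph{European J. Appl. Math.}, 30:1229--1263, 2019.

\bibitem{Aldous}
D.~Aldous.
Stopping times and tightness.
\emph{Ann. Probab.}, 6:335--340, 1978.

\bibitem{ET}
I.~Ekeland and R.~Temam.
\emph{Convex Analysis and Variational Problems}.
North-Holland, 1976.

\bibitem{SV}
D.~W. Stroock and S.~R.~S. Varadhan.
\emph{Multidimensional Diffusion Processes}.
Springer, 1979.

\end{thebibliography}

\end{document}
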